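\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A short proof of the entropy estimate for nonpositively
curved graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Buyalo's theorem that $h(g)>1$ for every
geometrization $g$ of a closed 3-dimensional graph manifold, $h(g)$
being the entropy of the geodesic flow. The proof rests on a single
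second variation estimate.
\end{abstract}

\section{Introduction}

Let $M$ be a closed 3-dimensional graph manifold whose graph structure
is nontrivial, that is, $M$ is not a Seifert space. A nonpositively
curved metric $g$ on $M$ is a {\it geometrization} if the Seifert pieces
of the JSJ-decomposition are modelled on $\hyp^2\times\R$, with $\hyp^2$
of curvature $-1$, and meet along flat totally geodesic tori and Klein
bottles. Such a metric is of class $C^{1,1}$. By \cite{L}, it exists
as soon as $M$ carries some metric of nonpositive curvature. The
asymptotic geometry of the universal covering $X$ of $M$ was
investigated in \cite{BS}, \cite{CK}.

We are concerned with the volume entropy
$$h(g)=\lim_{R\to\infty}\frac1R\ln\vol B_R(x_0),$$
where $B_R(x_0)\subset X$ is the ball of radius $R$ about $x_0$. The limit
exists, does not depend on $x_0$, and in nonpositive curvature equals the
topological entropy of the geodesic flow \cite{M}. The model space
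$\hyp^2\times\R$ has volume entropy $1$. The following theorem is due to
Buyalo \cite{B}.

\begin{Thm}\label{Thm:main}
Every geometrization $g$ of $M$ satisfies $h(g)>1$.
\end{Thm}

We keep three ideas from \cite{B}: the Poincar\'e series is summed over
the walls of $X$; the limit set of a block has measure zero; and the gain
over $\hyp^2\times\R$ arises because a line which is horizontal on one side
of a wall is inclined on the other side. In \cite{B} this gain is
accumulated along a system of broken geodesics, built by induction and
rerouted at each step, and the construction is then restarted from new
base points. We need neither the system of paths nor the restarting,
because we compare the true distances from one fixed point to consecutive
walls.

The proof has two ingredients. (i) Along a suitable line in a wall, the
distance from $x_0$ grows more slowly than a Busemann function along a
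line in $\hyp^2$ (sect.~\ref{sect:local}). (ii) Hence, for some $t>1$, the
term of a distant wall in the Poincar\'e series is at most the sum of the
terms of its successors (sect.~\ref{sect:block}). Divergence of the series
follows at once (sect.~\ref{sect:div}).

\begin{Rem}
No estimate from \cite{B} is used below. In the arXiv version of that
paper, the proof of Lemma~2.1 passes from $\psi=\sum\psi_w$ to
$\tan\frac\psi4\le\sum\tan\frac{\psi_w}4$, whereas convexity of the tangent
gives the opposite inequality. (We have not compared this with the journal
version.) We work with radii of semicircles, which add up exactly, so the
difficulty does not arise.
\end{Rem}

\section{Local estimate}\label{sect:local}

\subsection{Blocks and walls}

We use the standard description of $X$, see \cite{BS}, \cite{CK}. The space
$X$ is a union of convex {\it blocks} $F\times\R$. Here $F\subset\hyp^2$ is
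the universal covering of one of finitely many compact hyperbolic surfaces
$S_1,\dots,S_m$ with nonempty geodesic boundary. The slices $F\times\{r\}$
are called {\it horizontal}. The boundary components of the blocks are flat
planes, the {\it walls}. Each wall separates $X$ and belongs to exactly two
blocks, whose $\R$-factors make an angle $\al_w\in(0,\pi/2]$ in the wall $w$.
Since $M$ is compact, there are $a>0$ and $\al_0>0$ such that distinct walls
are at least $a$ apart and $\al_w\ge\al_0$ for all $w$.

Fix a point $x_0\in X$ lying on no wall, and put $d_w=\dist(x_0,w)$. Let
$X_w$ be the block adjacent to $w$ on the side away from $x_0$. The walls of
$X_w$ other than $w$ are the {\it successors} of $w$, and we denote their
set by $A(w)$. A wall is a successor of at most one wall, and
$d_{w'}\ge d_w+a$ for $w'\in A(w)$.

Let $\si_w:\R\to w$ be a unit speed line which is horizontal in $X_w$ and
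for which $\si_w(0)$ is the point of $w$ nearest to $x_0$.

\subsection{Distance along a wall}

\begin{Lem}\label{Lem:local}
There are $\ka\in(0,1)$ and $l_0>0$ such that, for every wall $w$ with
$d_w\ge l_0$ and all $s\in\R$,
$$|x_0-\si_w(s)|\le d_w+\frac1\ka\ln\cosh\ka s.$$
\end{Lem}

The proof is the usual Hessian comparison argument, in the barrier form of
Calabi \cite{C}, with a better curvature bound in the last block.

\begin{proof}
For $l\ge a$ put $\varphi(\tau)=\sinh\tau/\sinh l$ and
$$I(l)=\int_0^l(\varphi'^2+\varphi^2)\,d\tau
       -\sin^2\al_0\int_{l-a}^l\varphi^2\,d\tau.$$
The first integral is $\coth l$, so
$I(l)\to1-\frac12(1-e^{-2a})\sin^2\al_0<1$ as $l\to\infty$. Choose
$\ka\in(0,1)$ and $l_0\ge a$ so that $I(l)\le\ka$ for all $l\ge l_0$.

Let $d_w\ge l_0$, and write $\si=\si_w$, $f(s)=|x_0-\si(s)|$. We claim that
for each $s_0\in\R$ there is a smooth function $L\ge f$ with
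\begin{equation}\label{equ:barrier}
L(s_0)=f(s_0),\qquad L''(s_0)\le\ka\bigl(1-L'(s_0)^2\bigr),
\end{equation}
defined near $s_0$.

Let $\ga:[0,l]\to X$ be the unit speed geodesic from $x_0$ to $\si(s_0)$, so
that $l\ge l_0$. Geodesics of $X$ are $C^1$, and a geodesic tangent to a wall
lies in that wall. Thus $\ga$ meets walls transversally, at times
$0<\tau_1<\dots<\tau_n=l$, and its last piece $\ga([l-a,l])$ lies in one
block. Write
$$\si'(s_0)=\cos\theta\,\ga'(l)+\sin\theta\,E(l),$$
where $E$ is a parallel unit normal field along $\ga$, and put
$Y=\sin\theta\,\varphi E$.

By transversality, the wall through $\ga(\tau_i)$ has a unique tangent vector
$V_i$ at that point whose component normal to $\ga$ is $Y(\tau_i)$. Let $q_i(s)$
move in this wall with constant velocity $V_i$, with $q_i(s_0)=\ga(\tau_i)$.
Then $q_n=\si$. We put $q_0\equiv x_0$ and
$$L(s)=\sum_{i=1}^n|q_{i-1}(s)-q_i(s)|.$$
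Clearly $L\ge f$, with equality at $s_0$. Each summand is the distance between
two distinct points moving along geodesics in a convex subset of
$\hyp^2\times\R$. It is therefore smooth, and its second variation has no
boundary terms. The first variations telescope to $L'(s_0)=\cos\theta$. The
second variation formula and the index lemma \cite[Ch.~1]{CE}, applied in each
block separately, give
$$L''(s_0)\le\sin^2\theta\int_0^l(\varphi'^2-K\varphi^2)\,d\tau,$$
where $K(\tau)$ is the curvature of the plane spanned by $\ga'(\tau)$ and
$E(\tau)$.

In $\hyp^2\times\R$, a plane with unit normal $N$ has curvature
$-\langle N,\xi\rangle^2$, where $\xi$ is the parallel unit field along the
$\R$-factor. Hence $K\ge-1$, and $K$ is constant along $\ga$ within each block.
At $\ga(l)$ our plane contains $\si'(s_0)$. This vector is horizontal in $X_w$,
while $\ga$ arrives through the other block adjacent to $w$. So for the field
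$\xi$ of that block we have $|\langle\si'(s_0),\xi\rangle|=\sin\al_w$. As $N$ and
$\si'(s_0)$ are orthonormal, $\langle N,\xi\rangle^2\le1-\sin^2\al_w$. Thus
$-K\le1-\sin^2\al_0$ on $(l-a,l)$, and
$L''(s_0)\le I(l)\sin^2\theta\le\ka\sin^2\theta$. This proves
(\ref{equ:barrier}).

Now put $u=e^{\ka f}$. By (\ref{equ:barrier}), at each $s_0$ the function $u$ is
touched from above by a smooth function $U=e^{\ka L}$ with
$U''(s_0)\le\ka^2u(s_0)$. We have to show that $u(s)\le u(0)\cosh\ka s$.
Suppose this fails at $s=b$, say with $b>0$. Choose $c>0$ so that
$$y(s)=u(0)\cosh\ka s+c\sinh\ka s$$
agrees with $u$ at $b$. Since $u$ is minimal at $0$, the function touching it
there has zero derivative, so $u<y$ just to the right of $0$. Therefore $u-y$
attains a negative minimum over $[0,b]$ at some $s_0\in(0,b)$. For the function $U$
touching $u$ at $s_0$, the difference $U-y$ has a local minimum at $s_0$. But
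$(U-y)''(s_0)\le\ka^2(u-y)(s_0)<0$, a contradiction.
\end{proof}

\section{Passage through a block}\label{sect:block}

We use one classical fact: the limit set of a finitely generated Fuchsian group
of the second kind has Lebesgue measure zero (it even has Hausdorff dimension
$<1$, see \cite{Be}).

\begin{Pro}\label{Pro:step}
There is $t>1$ such that, for every wall $w$ with $d_w\ge l_0$,
$$\sum_{w'\in A(w)}e^{-td_{w'}}\ge e^{-td_w}.$$
\end{Pro}

\begin{proof}
Let $C$ be the disjoint union of the boundaries of $S_1,\dots,S_m$; it is compact.
Given $p\in C$, place the universal covering $F$ of the corresponding surface in
the upper half-plane so that the unit semicircle
$$\si(s)=\tanh s+\frac{i}{\cosh s}$$
is a boundary line of $F$, the point $\si(0)$ covers $p$, and $F$ lies below $\si$.
This picture is determined by $p$ up to reflection in the imaginary axis. The
other boundary lines of $F$ are infinitely many semicircles with disjoint
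diameters in $(-1,1)$. Denote their radii by $\rho_j$ and their centers by
$\tanh s_j$. The diameters cover $(-1,1)$ up to a subset of the limit set of the
surface group, hence
\begin{equation}\label{equ:radii}
\sum_j\rho_j=1.
\end{equation}

With $\ka$ from Lemma~\ref{Lem:local}, put
$$k(s)=\frac{\cosh s}{(\cosh\ka s)^{1/\ka}},\qquad
  \La(p,t)=\sum_j\bigl(\rho_jk(s_j)\bigr)^t.$$
We have $\ln k(s)=\int_0^{|s|}(\tanh\tau-\tanh\ka\tau)\,d\tau$, so $k$ is even,
$k(0)=1$, and $k(s)>1$ for $s\ne0$. At most one $s_j$ vanishes, so
(\ref{equ:radii}) gives $\La(p,1)>1$ for all $p\in C$.

As $p$ moves in $C$, the picture moves by hyperbolic translations along $\si$, and
each $\rho_j$, $s_j$ varies continuously. Thus $\La$ is locally a sum of positive
continuous functions of $(p,t)$, and the set $\{\La>1\}$ is open in $C\times\R$.
It contains the compact set $C\times\{1\}$. Hence there is one $t>1$ with
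$\La(p,t)>1$ for all $p\in C$.

Now let $d_w\ge l_0$. Take for $F$ the horizontal slice of $X_w$ containing
$\si_w$, placed so that $\si=\si_w$, and let $p\in C$ be the image of $\si_w(0)$.
The $j$th semicircle lies in a successor $w_j$ of $w$, and this is a bijection
between the semicircles and $A(w)$. The top of the $j$th semicircle lies directly
below $\si(s_j)$, at hyperbolic distance $-\ln(\rho_j\cosh s_j)$ from it. By
Lemma~\ref{Lem:local} and the triangle inequality,
$$d_{w_j}\le d_w+\frac1\ka\ln\cosh\ka s_j-\ln(\rho_j\cosh s_j)
        =d_w-\ln\bigl(\rho_jk(s_j)\bigr).$$
Therefore $\sum_je^{-td_{w_j}}\ge\La(p,t)\,e^{-td_w}\ge e^{-td_w}$.
\end{proof}

\section{Divergence argument}\label{sect:div}

Consider the series $\cP(t)=\sum_we^{-td_w}$, taken over all walls of $X$. The open
balls of radius $a/2$ about the points $\si_w(0)$ are pairwise disjoint. Since $M$
is compact, their volumes are at least some $v>0$. So the number of walls with
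$d_w\le R$ is at most $v^{-1}\vol B_{R+a}(x_0)$, and $\cP(t)$ converges for every
$t>h(g)$.

Now take $t>1$ from Proposition~\ref{Pro:step} and a wall $w^*$ with
$d_{w^*}\ge l_0$. Put $W_0=\{w^*\}$, and let $W_{n+1}$ be the set of successors of
the walls in $W_n$. These sets are pairwise disjoint, and all their walls satisfy
$d_w\ge l_0$. Since no wall is a successor of two walls,
Proposition~\ref{Pro:step} gives
$$\sum_{w\in W_{n+1}}e^{-td_w}\ge\sum_{w\in W_n}e^{-td_w}\ge\dots\ge e^{-td_{w^*}}$$
for every $n$. Hence $\cP(t)=\infty$, and so $h(g)\ge t>1$.
Theorem~\ref{Thm:main} is proved.\qed

\begin{thebibliography}{CK}

\bibitem[Be]{Be} A.~F.~Beardon, {\it Inequalities for certain Fuchsian groups},
Acta Math. {\bf 127} (1971), 221--258.

\bibitem[B]{B} S.~Buyalo, {\it An estimate for the volume entropy of nonpositively
curved graph manifolds}, arXiv:math/0202160; journal version in St.~Petersburg
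Math.~J. {\bf 15} (2004), 41--47.

\bibitem[BS]{BS} S.~Buyalo, V.~Schroeder, {\it On the asymptotic geometry of
nonpositively curved graphmanifolds}, Trans. Amer. Math. Soc. {\bf 353} (2001),
853--875.

\bibitem[C]{C} E.~Calabi, {\it An extension of E.~Hopf's maximum principle with an
application to Riemannian geometry}, Duke Math.~J. {\bf 25} (1958), 45--56.

\bibitem[CE]{CE} J.~Cheeger, D.~Ebin, {\it Comparison theorems in Riemannian
geometry}, North-Holland, 1975.

\bibitem[CK]{CK} C.~Croke, B.~Kleiner, {\it The geodesic flow of a nonpositively
curved graph manifold}, Geom. Funct. Anal. {\bf 12} (2002), 479--545.

\bibitem[L]{L} B.~Leeb, {\it 3-manifolds with(out) metrics of nonpositive
curvature}, Invent. Math. {\bf 122} (1995), 277--289.

\bibitem[M]{M} A.~Manning, {\it Topological entropy for geodesic flows}, Ann. of
Math. {\bf 110} (1979), 567--573.

\end{thebibliography}

\end{document}
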